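\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Ccyl}{C_{\mathrm{cyl}}}
\newcommand{\HWP}{H_{\mathrm{WP}}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\CapOne}{\operatorname{Cap}_1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\title{A short construction of the SLE-reversible\\Weil--Petersson response diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cai has shown that, for $0<\kappa\leq4$, the Weil--Petersson response
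form of the SLE welding law is quasi-regular on the space $X$ of circle
homeomorphisms and generates a reversible diffusion there. We give a
shorter proof. Every compact set $K\subset X$ has an explicit compact
enlargement $K^+$ such that
$\CapOne(X\setminus K^+)\leq2\nu(X\setminus K)$, where $\nu$ is the
welding law. Tightness of $\nu$ therefore produces a compact nest. The
inequality comes from one Fourier estimate and one cutoff, with all
derivatives taken on smooth cylinder functions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Our aim is a short route from the closed Weil--Petersson gradient on SLE
weldings to the diffusion that it generates. The gradient was constructed
by Cai \cite{Response}. The main theorem of \cite{Diffusion} states that
its Dirichlet form has a nest of compact sets of circle homeomorphisms,
and hence a reversible diffusion. This result underlies the rest of that
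paper and the uniqueness theory in \cite{Weak}. We prove it again in
full, using no result of \cite{Diffusion}.

The difficulty is that a sequence of homeomorphisms can degenerate in two
ways: the maps may collapse an arc, or their inverses may do so. The
proof in \cite{Diffusion}, the only earlier one known to us, first places
the masses of inverse images of arcs in the form domain by a closure
argument. It then builds one family of cutoffs for each degeneration,
shows that the energies in each family tend to zero, and sums the cutoffs
along a doubly indexed choice of scales. We start instead from a compact
set of nearly full measure, on which neither degeneration occurs, and
enlarge it by a fixed amount. One cutoff then handles both degenerations
at all scales. Its energy is small because its gradient is bounded and
vanishes on the original set.

Several ingredients have earlier sources. Enlarging a compact set is
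modelled on the Wiener-space device of adding a Cameron--Martin ball;
see \cite{Kusuoka,Sugita,RR} for that circle of ideas. Taking suprema of
functions with uniformly bounded gradients is the method of R\"ockner and
Schmuland \cite{RS}. The logarithmic modulus of the $H^{3/2}$ metric goes
back to Malliavin \cite{Malliavin} and Fang \cite{Fang}. Our gradient
bound is a smooth counterpart of the bound for arc masses in
\cite[Section~2]{Diffusion}, where the function $\sqrt{\log(e/p)}$ also
appears; we prove it by a frequency splitting of Brezis--Gallou\"et type
\cite{BG}. The passage from the nest to the process is standard and runs
as in \cite{Diffusion}. What is new here is the enlargement
\eqref{eq:enlargement} and the resulting capacity inequality.

\subsection{The response form and its diffusion}

Fix $0<\kappa\leq4$. Functions on the unit circle $S^1$ are regarded as
periodic functions of the angle, and $\lambda$ is Lebesgue measure on
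$S^1$ with total mass one. The state space $X$ consists of the
orientation-preserving homeomorphisms of $S^1$, with the metric
\[
 d(h,g)=\|h-g\|_\infty+\|h^{-1}-g^{-1}\|_\infty .
\]
It carries the rotationally marked $\mathrm{SLE}_\kappa$ welding
probability $\nu$. A \emph{finite field} is a real trigonometric
polynomial $v=\sum_{|n|\geq2}v_ne^{in\theta}$, and $\HWP$ is the
completion of these fields in the norm
\[
 \|v\|_{\WP}^2=\sum_{|n|\geq2}(|n|^3-|n|)\,|v_n|^2 .
\]
For $a,b\in C^\infty(S^1;\R)$ put
\[
 J_{a,b}(h)=\int a\cdot(b\circ h)\,d\lambda .
\]
The cylinder algebra $\Ccyl$ consists of the functions
$\Phi(J_{a_1,b_1},\ldots,J_{a_m,b_m})$ with $\Phi\in C_b^\infty(\R^m)$.
If $\psi_t^v$ is the flow of a finite field $v$, the gradient
$DF(h)\in\HWP$ of $F\in\Ccyl$ is defined by
\[
 (DF(h),v)_{\WP}=\left.\frac{d}{dt}\right|_{t=0}F(h\circ\psi_t^v).
\]
By \cite[Theorem~1.1]{Response}, the operator
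$D:\Ccyl\subset L^2(\nu)\to L^2(\nu;\HWP)$ is densely defined and
closable, and its closure, again denoted by $D$, gives a symmetric
Dirichlet form
\[
 \E(F,G)=\int_X(DF,DG)_{\WP}\,d\nu,
 \qquad F,G\in\F:=\operatorname{Dom}(D).
\]
This defines the form, and it is all that we use about $\nu$.

Write $\|F\|_{\E_1}^2=\E(F,F)+\int F^2\,d\nu$. The capacity of an open
set $O\subset X$ is
\[
 \CapOne(O)=\inf\{\|F\|_{\E_1}^2:F\in\F,\ F\geq1\ \nu\text{-a.e. on }O\},
\]
and that of any other set is the infimum over its open neighborhoods.
\emph{Quasi-every} means outside a set of capacity zero. An
\emph{$\E$-nest} is an increasing sequence of closed sets $K_m$ such that
the elements of $\F$ vanishing almost everywhere off some $K_m$ are dense
for $\|\cdot\|_{\E_1}$. The following is
\cite[Theorem~1.1]{Diffusion}.

\begin{theorem}\label{thm:main}
The space $X$ contains an $\E$-nest of compact sets $K_m$ with
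\[
 \CapOne(X\setminus K_m)\longrightarrow0 .
\]
The form $(\E,\F)$ is quasi-regular and determines a $\nu$-symmetric
diffusion $(X_t)_{t\geq0}$ whose paths, from quasi-every starting point,
are continuous in $X$ for all time. For $t\geq0$ and $F,G\in L^2(\nu)$,
its semigroup satisfies
\begin{equation}\label{eq:reversible}
 T_t\one=\one,\qquad
 \langle T_tF,G\rangle_{L^2(\nu)}=\langle F,T_tG\rangle_{L^2(\nu)} .
\end{equation}
\end{theorem}

\subsection{Enlargement of compact sets}

Let $\B$ be the set of smooth functions $b:S^1\to[0,1]$ that are not
identically zero. For $b\in\B$ define continuous functions
$p_b:X\to(0,1]$ and $u_b:X\to[1,\infty)$ by
\[
 p_b(h)=\int b\circ h\,d\lambda,\qquad
 u_b=\ell(p_b),\qquad
 \ell(p)=\sqrt{\log(e/p)} .
\]
Note that $\ell$ is decreasing and that $\ell(p)\to\infty$ as
$p\downarrow0$. For a nonempty compact set $K\subset X$, let
$\Lambda_b=[\min_Ku_b,\max_Ku_b]$ and put
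\begin{equation}\label{eq:enlargement}
 K^+=\{h\in X:\dist(u_b(h),\Lambda_b)\leq2\text{ for every }b\in\B\}.
\end{equation}
This set is closed, contains $K$, and increases with $K$.

\begin{theorem}\label{thm:capacity}
For every nonempty compact $K\subset X$, the set $K^+$ is compact and
\begin{equation}\label{eq:capacity}
 \CapOne(X\setminus K^+)\leq2\,\nu(X\setminus K).
\end{equation}
\end{theorem}

Section~\ref{sec:nest} proves Theorem~\ref{thm:capacity}, and
Section~\ref{sec:diffusion} deduces Theorem~\ref{thm:main}. The further
results of \cite{Diffusion}, on the generator, the Jordan lift,
removability and ergodicity, are not treated here.

\section{The compact enlargement}
\label{sec:nest}

We show in turn that the coordinates $u_b$ have gradient at most one,
that $K^+$ is compact, and that one cutoff separates $K$ from
$X\setminus K^+$.

\subsection{A unit gradient bound}

Cylinder functions are bounded and continuous on $X$. The algebra
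$\Ccyl$ contains every $J_{a,b}$ and every smooth function of finitely
many of its elements, and on it $D$ obeys the ordinary chain rule at each
point. Since
$p_b(h\circ\psi_t^v)=\int(\psi_{-t}^v)'\,(b\circ h)\,d\lambda$, we have
\begin{equation}\label{eq:response}
 (Dp_b(h),v)_{\WP}=-\int v'\,(b\circ h)\,d\lambda .
\end{equation}

\begin{lemma}\label{lem:gradient}
Let $b\in\B$, and let $\chi\in C^\infty(\R)$ be constant on some
half-line $[A,\infty)$. Then $\chi(u_b)\in\Ccyl$ and
\[
 \|D[\chi(u_b)]\|_{\WP}\leq|\chi'(u_b)|\qquad\text{on }X.
\]
\end{lemma}

\begin{proof}
Fix $h\in X$, and put $f=b\circ h$ and $p=p_b(h)$. Since $0\leq f\leq1$,
the Fourier coefficients of $f$ satisfy
\[
 |f_n|\leq p,\qquad \sum_n|f_n|^2=\int f^2\,d\lambda\leq p .
\]
The right side of \eqref{eq:response} is
$-\sum_{|n|\geq2}in\,v_n\overline{f_n}$. Apply Cauchy--Schwarz, use
$n^2/(|n|^3-|n|)\leq2/|n|$, and split the sum at $|n|=1/p$:
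\begin{align*}
 \|Dp_b(h)\|_{\WP}^2
 &\leq2\sum_{|n|\geq2}\frac{|f_n|^2}{|n|}
  \leq2p^2\sum_{2\leq|n|\leq1/p}\frac1{|n|}
       +2p\sum_{|n|>1/p}|f_n|^2\\
 &\leq4p^2\log(1/p)+2p^2
  \leq\bigl(2p\,\ell(p)\bigr)^2=|\ell'(p)|^{-2}.
\end{align*}
The function $\chi\circ\ell$ is smooth on $(0,e)$ and constant near zero,
so on $(0,1]$ it agrees with an element of $C_b^\infty(\R)$. Thus
$\chi(u_b)\in\Ccyl$, with gradient $\chi'(u_b)\,\ell'(p_b)\,Dp_b$, and
the bound follows.
\end{proof}

\subsection{Compactness}

The map $h\mapsto(h,h^{-1})$ identifies $X$ with a closed subset of
$C(S^1,S^1)^2$, because composition is continuous and the degree is
locally constant. Hence $X$ is complete and separable. By
Arzel\`a--Ascoli, a closed set $A\subset X$ is compact exactly when its
elements and their inverses form equicontinuous families.

For nonempty $A\subset X$ and $0<\delta<1$, let $m_A(\delta)$ and
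$M_A(\delta)$ be the infimum and supremum of $\lambda(h^{-1}(I))$ over
$h\in A$ and closed arcs $I$ with $\lambda(I)=\delta$. The inverses are
equicontinuous if and only if $M_A(\delta)\to0$ as $\delta\downarrow0$.
Also, $m_A(\delta)\geq\eta$ holds if and only if every $h\in A$ maps
closed arcs of measure less than $\eta$ to arcs of measure less than
$\delta$. So a nonempty closed set $A$ is compact if and only if
\begin{equation}\label{eq:Ascoli}
 \lim_{\delta\downarrow0}M_A(\delta)=0
 \qquad\text{and}\qquad
 m_A(\delta)>0\quad(0<\delta<1).
\end{equation}

\begin{lemma}\label{lem:compact}
If $K\subset X$ is nonempty and compact, then $K^+$ is compact.
\end{lemma}

\begin{proof}
Let $0<\delta<1/2$, and let $I\subset I'$ be concentric closed arcs of
measures $\delta$ and $2\delta$. Choose $b\in\B$ with
$\one_I\leq b\leq\one_{I'}$, so that
\[
 \lambda(h^{-1}(I))\leq p_b(h)\leq\lambda(h^{-1}(I'))\qquad(h\in X).
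\]
Taking $h\in K$ shows that
$\Lambda_b\subset[\ell(M_K(2\delta)),\ell(m_K(\delta))]$. For
$h\in K^+$ we therefore have
\begin{align*}
 \ell\bigl(\lambda(h^{-1}(I))\bigr)&\geq u_b(h)\geq\ell(M_K(2\delta))-2,\\
 \shortintertext{and}
 \ell\bigl(\lambda(h^{-1}(I'))\bigr)&\leq u_b(h)\leq\ell(m_K(\delta))+2 .
\end{align*}
The outer bounds depend neither on $h$ nor on the center of the arcs.
Since $K$ satisfies \eqref{eq:Ascoli}, the first line gives
$M_{K^+}(\delta)\to0$ and the second gives $m_{K^+}(2\delta)>0$.
Thus $K^+$ satisfies \eqref{eq:Ascoli} as well.
\end{proof}

\subsection{A single cutoff}

\begin{lemma}\label{lem:cutoff}
Let $K\subset X$ be nonempty and compact. There is a Borel function
$w:X\to[0,1]$, equal to $1$ on $X\setminus K^+$, such that for every
$F\in\Ccyl$ we have $Fw\in\F$ and
\begin{equation}\label{eq:cutoff}
 \|Fw\|_{\E_1}^2
 \leq\int_{X\setminus K}
       \Bigl\{F^2+\bigl(|F|+\|DF\|_{\WP}\bigr)^2\Bigr\}\,d\nu .
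\end{equation}
\end{lemma}

\begin{proof}
The open sets $\{\dist(u_b,\Lambda_b)>2\}$, $b\in\B$, cover
$X\setminus K^+$. As $X$ is a separable metric space, those belonging to
some sequence $(b_j)_{j\geq1}$ already cover it. Choose smooth functions
$\chi_j:\R\to[0,1]$ with $|\chi_j'|\leq1$ that vanish on $\Lambda_{b_j}$
and equal $1$ at distance at least $2$ from it. Set
\[
 G_j=\chi_j(u_{b_j}),\qquad w=\sup_{j\geq1}G_j .
\]
Then $w=1$ on $X\setminus K^+$. The derivative $\chi_j'$ vanishes on
$\Lambda_{b_j}$, where $\chi_j$ is minimal, so Lemma~\ref{lem:gradient}
gives
\begin{equation}\label{eq:bounds}
 G_j\in\Ccyl,\qquad
 0\leq G_j\leq\one_{X\setminus K},\qquad
 \|DG_j\|_{\WP}\leq\one_{X\setminus K}.
\end{equation}
Approximate the supremum by the cylinder functions
\[
 w_N=\frac1N\log\Bigl(\frac1N\sum_{j\leq N}e^{NG_j}\Bigr),
 \qquad
 Dw_N=\frac{\sum_{j\leq N}e^{NG_j}\,DG_j}{\sum_{j\leq N}e^{NG_j}} .
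\]
We have $0\leq\max_{j\leq N}G_j-w_N\leq N^{-1}\log N$, so $w_N\to w$
pointwise. Moreover $w_N\geq0$, and $Dw_N$ is a convex combination of the
$DG_j$. Hence $w_N$ satisfies the bounds in \eqref{eq:bounds}, and the
product rule on $\Ccyl$ gives \eqref{eq:cutoff} with $w_N$ in place
of $w$.

Since the form is closed, $(\F,\|\cdot\|_{\E_1})$ is a Hilbert space, and
a subsequence of the bounded sequence $(Fw_N)$ converges weakly in it.
The limit is $Fw$, because $Fw_N\to Fw$ in $L^2(\nu)$ by bounded
convergence. Weak lower semicontinuity of the norm proves
\eqref{eq:cutoff}.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:capacity}}

Compactness is Lemma~\ref{lem:compact}. Lemma~\ref{lem:cutoff} with
$F=\one$ gives $w\in\F$ with $w=1$ on the open set $X\setminus K^+$ and
$\|w\|_{\E_1}^2\leq2\nu(X\setminus K)$. This proves
\eqref{eq:capacity}.\qed

\section{The diffusion}
\label{sec:diffusion}

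\subsection{The form--process correspondence}

We recall what is needed from Ma and R\"ockner \cite{MR}. A function is
\emph{quasi-continuous} if it is continuous on each member of some nest.
A set is \emph{exceptional} if it misses every member of some nest.
Because $\one\in\F$ and $D\one=0$, the exceptional sets are exactly those
of zero $\CapOne$-capacity \cite[Theorem~III.2.11]{MR}. The form is
\emph{quasi-regular} \cite[Definition~IV.3.1]{MR} if
\begin{enumerate}[label=(Q\arabic*)]
\item there is a nest of compact sets;
\item the elements of some dense subset of $\F$ have quasi-continuous
versions;
\item countably many quasi-continuous elements of $\F$ separate the
points of $X$ outside an exceptional set.
\end{enumerate}
It is \emph{local} if $\E(F,G)=0$ whenever the measures $|F|\nu$ and
$|G|\nu$ have disjoint compact supports.

A quasi-regular local symmetric Dirichlet form is properly associated
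with a $\nu$-symmetric strong Markov process $(X_t,\mathbb P_h)$ whose
paths are continuous on $[0,\zeta)$, where $\zeta$ is the lifetime
\cite[Theorems~IV.3.5 and V.1.11]{MR}. Proper association means that, for
bounded Borel $F$ and $t>0$, the function
$h\mapsto\mathbb E_h[F(X_t);\,t<\zeta]$ is a quasi-continuous version of
$T_tF$, where $(T_t)$ is the $L^2$ semigroup of the form. It determines
the process outside an exceptional set \cite[Section~IV.6]{MR}. Finally,
a quasi-continuous function that vanishes almost everywhere vanishes
quasi-everywhere \cite[Proposition~IV.3.3]{MR}.

\subsection{Final proof of Theorem~\ref{thm:main}}

A Borel probability on a complete separable metric space is tight, so
there are nonempty compact sets $Q_1\subset Q_2\subset\cdots$ with
$\nu(X\setminus Q_m)\leq2^{-m}$. By Theorem~\ref{thm:capacity}, the
increasing sets $K_m=Q_m^+$ are compact and
\[
 \CapOne(X\setminus K_m)\leq2^{1-m}\longrightarrow0 .
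\]
Let $w^{(m)}$ be the cutoff of Lemma~\ref{lem:cutoff} for $Q_m$. If
$F\in\Ccyl$, then $F-Fw^{(m)}\in\F$ vanishes off $K_m$, and
$\|Fw^{(m)}\|_{\E_1}\to0$ by \eqref{eq:cutoff}. Since $\Ccyl$ is dense in
$\F$, the sequence $(K_m)$ is a nest, which is (Q1).

Condition (Q2) holds because cylinder functions are continuous. For (Q3),
take the functions $J_{a,b}$ with
$a\in\{\cos n\theta,\sin n\theta:n\geq0\}$ and
$b\in\{\operatorname{Re}z,\operatorname{Im}z\}$. They determine the
Fourier coefficients of the continuous function $h$, and therefore $h$
itself. Thus the form is quasi-regular.

Locality follows from the usual level-set argument \cite{BH}. Let
$F\in\F$ and $\varphi\in C_b^\infty(\R)$. Approximating $F$ by cylinder
functions, in the form norm and almost everywhere, gives
$\varphi(F)\in\F$ and $D[\varphi(F)]=\varphi'(F)DF$. For
$\varphi_n(s)=n^{-1}\arctan(ns)$ we obtain the $L^2$ limits
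\[
 \varphi_n(F)\longrightarrow0,\qquad
 D[\varphi_n(F)]=\frac{DF}{1+n^2F^2}\longrightarrow\one_{\{F=0\}}DF .
\]
As $D$ is closed, $DF=0$ almost everywhere on $\{F=0\}$. Consequently
$\E(F,G)=0$ whenever $FG=0$ almost everywhere. In particular the form is
local, and the process recalled above exists.

The semigroup of a symmetric form is self-adjoint, and $D\one=0$ gives
$T_t\one=\one$. This is \eqref{eq:reversible}. For each integer $n\geq1$,
the function $h\mapsto\mathbb P_h(\zeta>n)$ is then a quasi-continuous
version of $\one$, so it equals $1$ quasi-everywhere. A countable union
of sets of capacity zero has capacity zero. Hence
$\mathbb P_h(\zeta=\infty)=1$ for quasi-every $h$, and from these points
the paths are continuous in $X$ on $[0,\infty)$.\qed

\end{document}
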